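\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\s}{\mathcal S}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Fixdim}{\mathrm{Fixdim}}
\newcommand{\inn}{\mathrm{inn}}
\newcommand{\eps}{\varepsilon}

\title[The optimal fixed-point bound for free products]{The optimal fixed-point bound for automorphism groups of free products acting on CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
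Let $G$ be a finitely generated group in which every Grushko factor occurs at least $\ell\geq 6$ times. We prove that $\Aut(G)$ fixes a point in every complete CAT(0) space of dimension less than $\ell$ if and only if it is finitely generated and has finite abelianization. The bound is attained for every such $\ell$. In particular, for $n\geq 6$, every action of $\Aut(F_n)$ on a complete CAT(0) space of dimension less than $n$ has a fixed point.
\end{abstract}
\maketitle

\section{Introduction}

A group has Serre's property FA \cite{Serre} if it fixes a point in every simplicial tree on which it acts. Farb \cite{Farb} and Bridson \cite{Bridson} used Helly's theorem to study the same phenomenon in higher dimensions. The \emph{fixed-point dimension} $\Fixdim(\Gamma)$ is the largest $d$ such that every isometric action of $\Gamma$ on a complete CAT(0) space of dimension at most $d$ has a fixed point.

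Bridson \cite[Theorem A]{Bridson} gave a lower bound of about $2n/3$ for $\Fixdim(\Aut(F_n))$. For other free products, property FA was studied by Leder \cite{Leder} and Andrew \cite{Andrew}. Varghese \cite{Varghese} obtained the lower bound $\lfloor n/2\rfloor-1$ for the automorphism group of $W_n=\ast_n\Z/2$.

The most general result so far is due to Chen, Zhang and Zhao. Let $G=A_1\ast\cdots\ast A_n$ be a Grushko decomposition of a finitely generated group. We say that $G$ has \emph{multiplicity at least $\ell$} if each isomorphism type that occurs among the $A_j$, including $\Z$, occurs at least $\ell$ times. The infinite cyclic factors form the \emph{free part}. An action of $\Aut(G)$ has \emph{Property (I)} if, for all $i\ne j$, the group of partial conjugations of $A_i$ by $A_j$ has a fixed point. It has \emph{Property (II)} if every $\Aut(A_j)$ has a fixed point.

\begin{thm}[{\cite[Theorem 1.3]{CZZ}}]\label{old}
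Suppose that $G$ has no free part and has multiplicity at least $2d+2$. Then every action of $\Aut(G)$ with Properties (I) and (II) on a complete CAT(0) space of dimension at most $d$ has a fixed point.
\end{thm}

They also prove versions that do not refer to the action \cite[Theorems 1.6 and A.1]{CZZ}. These keep the bound $2d+2$, and they assume that $\Aut(G)$ is finitely generated with finite abelianization and that the factors satisfy a twisted torsion condition, Property (III).

In this paper we lower $2d+2$ to the optimal value $d+1$ for all $d\geq5$, remove Property (III), and allow a free part.

\begin{thm}\label{main}
Let $G$ be a finitely generated group of multiplicity at least $\ell\geq 6$. The following are equivalent:
\begin{enumerate}
\item $\Aut(G)$ is finitely generated and has finite abelianization;
\item $\Aut(G)$ has property FA;
\item $\Fixdim(\Aut(G))\geq \ell-1$.
\end{enumerate}
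Equality holds in (3) when $G$ is the free product of $\ell$ copies of $\Z^2$.
\end{thm}

Theorem \ref{old} also covers groups that fail (1), and small multiplicities. A short argument improves it in that generality.

\begin{thm}\label{main2}
Theorem \ref{old} holds with $d+3$ in place of $2d+2$.
\end{thm}

\begin{cor}\label{cor}
For $n\geq6$, each of $\Aut(F_n)$, $\Out(F_n)$ and $\Aut(W_n)$ has fixed-point dimension at least $n-1$. If $G$ is a free product of finite groups, free abelian groups and closed orientable surface groups, of multiplicity at least $\ell\geq6$, then $\Fixdim(\Aut(G))\geq\ell-1$.
\end{cor}

The bound in Theorem \ref{main} is optimal as a function of $\ell$. We do not determine the exact fixed-point dimension of $\Aut(F_n)$ or $\Aut(W_n)$, nor the optimal bound for $\ell=4,5$. For $\ell=2,3$ the implication (1)$\Rightarrow$(2) is false \cite{Andrew}.

Helly's theorem and Bridson's bootstrap give Theorem \ref{main2}. To gain the last two dimensions, we replace fixed points by almost fixed points and use the structure theory of Caprace and Lytchak \cite{CL}. The main new step, Lemma \ref{hole}, locates the support of a top-dimensional homology class at a point of least displacement.

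Section \ref{prelim} collects the tools, and Section \ref{top} proves two lemmas about the top dimension. Section \ref{props} establishes approximate forms of Properties (I) and (II). Section \ref{proofs} proves Theorem \ref{main2}, and Theorem \ref{main} when there is no free part. Section \ref{appl} treats sharpness and Corollary \ref{cor}. The free part is added in Appendix \ref{free}.

\section{Preliminaries}\label{prelim}

\subsection{Automorphisms of free products}
Partition the indices $1,\dots,n$ into \emph{classes} according to the isomorphism type of $A_j$. Fix compatible identifications within each class, and compatible finite generating sets $\s_j\subset A_j$. Put $G_J=\ast_{j\in J}A_j$. An automorphism is \emph{supported on $J$} if it preserves $G_J$ and is the identity on the other factors. Let $\Perm(J)$ be the group of permutation automorphisms supported on $J$, and let $\Fact=\prod_j\Aut(A_j)$.

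For disjoint $I,J$ and $w\in G_J$, let $\alpha_I(w)$ act by $x\mapsto w^{-1}xw$ on $G_I$ and trivially on the other factors. We write $i$ for $\{i\}$ and set
\[
P_{i,J}=\alpha_i(G_J)\cong G_J,\qquad P_{I,J}=\prod_{i\in I}P_{i,J},\qquad \FR(J)=\langle P_{i,j}: i\neq j\in J\rangle,
\]
together with $\Gamma_J=\FR(J)\rtimes\Perm(J)$. We omit $J$ from $\FR(J)$ and $\Perm(J)$ when it is the whole index set. Let $\inn_J(w)$ be $x\mapsto wxw^{-1}$ on $G_J$, extended by the identity, and put $\iota(a)=\inn_j(a)$ for $a\in A_j$. The following relations are immediate.
\begin{itemize}
\item If $\phi$ is supported on $J$, $w\in G_J$ and $I\cap J=\emptyset$, then $\phi\,\alpha_I(w)\phi^{-1}=\alpha_I(\phi(w))$.
\item If $\phi$ is supported on $L$, $w$ involves no factor from $L$, and $I$ contains or avoids $L$, then $\phi$ commutes with $\alpha_I(w)$.
\item If $j\in J$ and $a\in A_j$, then $\iota(a)=\inn_J(a)\,\alpha_{J\setminus j}(a)$.
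\end{itemize}
Without a free part, $\Aut(G)=\FR\rtimes(\Fact\rtimes\Perm)$, and $\FR$ is the quotient of the free product of the $P_{i,j}$ by commutator relations. With a free part one must add the transvections to the generators. See \cite[Section 2.2]{Andrew}.

We say that $G$ satisfies \emph{Condition} (H) in the following two situations:
\begin{itemize}
\item there is no free part, each $\Aut(A_j)$ is finitely generated with finite abelianization, and no nonzero homomorphism $A_j\to\R$ is $\Aut(A_j)$-invariant;
\item there is a free part, and each $\Out(A_j)$ is finitely generated with finite abelianization.
\end{itemize}

\begin{lem}\label{H}
In Theorem \ref{main}, (1) implies \textup{(H)}, and \textup{(H)} implies that $\Aut(G)$ is finitely generated.
\end{lem}
\begin{proof}
For a class $c\ni j$ with $A_j\not\cong\Z$, the group $\Aut(G)$ maps onto $\Out(A_j)\wr S_{|c|}$. If there is no free part, it maps onto $\Aut(A_j)\wr S_{|c|}$. In that case an invariant $\chi:A_j\to\R$ also gives a homomorphism $\Aut(G)\to\R$: send $\alpha_i(a)$ to $\chi(a)$ when $a$ lies in a factor of class $c$, and send all other generators to $0$. This proves the first claim. The second follows from the list of generators.
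\end{proof}

\subsection{CAT(0) spaces of finite dimension}
From now on, a \emph{space} is a complete CAT(0) space of finite dimension, and actions are isometric. Dimension means Kleiner's geometric dimension, the supremum of the covering dimensions of compact subsets. It is at most the dimension used in \cite{Bridson,CZZ}, so our lower bounds hold in their sense too.

Put $|g|=\inf_x d(x,gx)=\lim_k d(x,g^kx)/k$. For a finite set $S$ of isometries, put $f_S(x)=\sum_{s\in S}d(x,sx)^2$. This function is convex. We call a group \emph{small} on $X$ if it has almost fixed points, that is, if $\inf f_S=0$ for each of its finite subsets $S$. An action is \emph{minimal} if there is no proper nonempty closed convex invariant subset. We use the following known facts.

\begin{enumerate}
\item[(F1)] \cite[Theorem A]{Kleiner} If $m=\dim X$, then $H_k(U,V)=0$ for all $k>m$ and all open $V\subset U\subset X$, and $H_m(X,X\setminus x)\ne0$ for some $x$. Dimension is additive under products. It does not increase under ultralimits \cite[Section 2.1]{CL}.
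\item[(F2)] \cite[Theorem 1.1]{CL}, \cite[Proposition 1.4]{BL} If a downward directed family of nonempty closed convex sets has empty intersection, then their boundaries have a common point that is fixed by every isometry permuting the family. In particular, suppose $\Lambda\lhd N$ is small but has no fixed point. Applying this to the sublevel sets of the $f_S$ with $S\subset\Lambda$ shows that $N$ fixes a point of $\partial X$.
\item[(F3)] \cite[Proposition 1.8]{CL} A group with no fixed point in $\partial X$ acts minimally on some closed convex subset. If it acts minimally, and $X$ is irreducible and not a line, then every normal subgroup that acts nontrivially also acts minimally and without fixed points in $\partial X$. If there is an unbounded set on which each element of a group has bounded displacement, then that group fixes a point of $X\cup\partial X$.
\item[(F4)] \cite[Theorem 1.1]{FL} A space is uniquely the product of a Euclidean space and finitely many irreducible non-Euclidean spaces.
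\item[(F5)] \cite[Theorem 1.5, Corollary 4.8]{LS}; see also \cite[Sections 2.2 and 4.4]{CL}. If $X$ is not a point, there are $o\in X$, $\eps>0$ and a compact set $C$ with $\max_{q\in C}d(y,q)\geq d(y,o)+\eps$ for all $y$. If $X$ has a minimal action and no Euclidean factor, then every Lipschitz affine function on $X$ is constant.
\item[(F6)] \cite[Section 3]{IK} If a finitely generated group acts on $X$ without a fixed point, then it has an action that is not small on a space of dimension at most $\dim X$.
\end{enumerate}

We also need the transverse space of a point $\xi\in\partial X$; see \cite[Proposition 2.8]{Leeb}. Let $\varphi_t$ move each point a distance $t$ towards $\xi$. Give $X\times\R$ the pseudometric $\lim_{u\to\infty}d(\varphi_{u+s}x,\varphi_{u+t}y)$. The completed quotient is a CAT(0) space $\R\times X_\xi$. It embeds in an ultralimit of $X$, so $\dim X_\xi<\dim X$.

A group $N$ fixing $\xi$ acts on this product, by translations on $\R$. The maps $p_u(x)=(x,-u)$ are equivariant and $1$-Lipschitz. Given finitely many $w_a\in\R\times X_\xi$, a finite set $S\subset N$ and $\eps>0$, the definition provides $u\in\R$ and $x_a\in X$ with
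\begin{equation}\label{lift}
d(p_ux_a,w_a)<\eps,\qquad d(x_a,sx_b)<d(w_a,sw_b)+\eps\quad(s\in S\cup\{1\}).
\end{equation}

\subsection{Reduced spaces}
The next reduction is a variant of \cite[Lemmas 2.1 and 2.2]{HIJKW}.

\begin{prop}\label{red}
If $N$ acts on $X$, then it acts on a \emph{reduced space} $\bar X=E_0\times X_0$ with $\dim\bar X\le\dim X$ and the following properties.
\begin{enumerate}
\item $N$ acts on the Euclidean space $E_0$ by translations, and it acts on $X_0$ minimally and without fixed points at infinity.
\item There is an equivariant $1$-Lipschitz map $X\to\bar X$.
\item For $z\in\bar X$, a finite set $S\subset N$ and $\eps>0$, some $x\in X$ satisfies $d(x,sx)<d(z,sz)+\eps$ for all $s\in S$.
\end{enumerate}
In particular $X$ and $\bar X$ have the same small subgroups and the same translation lengths.
\end{prop}
\begin{proof}
If $N$ fixes no point at infinity, project to a minimal subset given by (F3). If $N$ fixes $\xi$, pass to $\R\times X_\xi$, use \eqref{lift}, and apply induction on the dimension to $X_\xi$.
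\end{proof}

By (F4), write $X_0=E_1\times Y$, where $E_1$ is Euclidean and $Y=Y_1\times\dots\times Y_m$ is a product of irreducible non-Euclidean spaces. Suppose the normalizer of $K\le N$ has finite index. Let $E_K$ be the factor of $E_1$ orthogonal to the vectors fixed by the linear parts of $K$. Let $X_K$ be the product of $E_K$ and those $Y_t$ whose stabilizer in $K$ has unbounded orbits in $Y_t$. The next lemma adapts the treatment of normal subgroups in \cite{CM,CL}.

\begin{lem}\label{factor}
Let $K,K'\le N$ have normalizers of finite index.
\begin{enumerate}
\item On the factor of $\bar X$ complementary to $X_K$, the group $K$ acts by Euclidean translations.
\item $K$ fixes no point of $\partial X_K$, and it is not small on $X_K$ unless $X_K$ is a point.
\item If $K'$ commutes with $K$, then $K'$ acts trivially on $X_K$, and $X_K\times X_{K'}$ is a factor of $\bar X$.
\end{enumerate}
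\end{lem}
\begin{proof}
Let $N_0\lhd N$ be a subgroup of finite index that normalizes $K$ and $K'$ and preserves each $Y_t$. We first show that $N_0$ is minimal on $X_0$ and fixes no point of $\partial Y$.

If $C\subset X_0$ is nonempty, closed, convex and $N_0$-invariant, then $\sum_{g\in N/N_0}d(\cdot,gC)$ is convex and $N$-invariant, hence constant. So $d(\cdot,C)$ is affine and nonnegative, and it vanishes by (F5).

Next suppose that $N$ has a finite orbit in $\partial Y$. Let $h$ be the sum of the corresponding Busemann functions, so that $h\circ g-h$ is constant for each $g\in N$. If $h$ is bounded below, then it is invariant, hence constant. The Busemann functions are then affine, contrary to (F5). Otherwise (F2), applied to the sublevel sets of $h$, gives an $N$-fixed point at infinity, which is also impossible.

By (F3), on each $Y_t$ the group $K\cap N_0$ is either trivial, or minimal without fixed points at infinity. On the product of the factors of the first kind, $K$ acts through a finite group. Its fixed set there is $N_0$-invariant, so it is everything. This proves (1) and the first part of (2). If $K$ is small on $X_K$, it has a fixed point by (F2). It then acts trivially, by minimality of $N_0$, so $X_K$ is a point.

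For (3), consider a factor $Y_t$ of $X_K$. Elements of $K'\cap N_0$ have constant displacement on it, because they commute with a minimal group. So they act trivially \cite[II.6.15]{BH}, and $Y_t$ is not a factor of $X_{K'}$. On $E_K$, for $g\in K$ and $h\in K'$ with linear parts $\dot g,\dot h$, we have
\[(\dot g-1)(hx-x)=(\dot h-1)(gx-x).\]
The right side is bounded in $h$, and the $\dot g$ have no common nonzero fixed vector. Hence $K'$ has bounded orbits on $E_K$, and it acts trivially there by minimality of $N_0$. Together with (1) for $K'$, this proves (3).
\end{proof}

\begin{cor}\label{proj}
Let $N$ act on $X$.
\begin{enumerate}
\item Let $\Lambda\lhd N$ be small. Given $x\in X$, a finite set $S\subset N$ and $\eps>0$, there is $y\in X$ with $d(y,sy)<d(x,sx)+\eps$ for $s\in S$, and $d(y,sy)<\eps$ for $s\in S\cap\Lambda$.
\item If one small subgroup normalizes another, they generate a small subgroup.
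\item If $N$ is generated by a finite set $S$ and a finite group $W$ that preserves $f_S$, then $f_S$ attains its minimum on $\bar X$ at a point fixed by $W$.
\item If $N$ is finitely generated and not small, there are $w_k\in N$ of word length $O(k)$ with $d(x,w_kx)\ge k$ for all large $k$.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma \ref{factor}(1,2), a small normal subgroup acts trivially on $\bar X$. With Proposition \ref{red}, this gives (1) and (2).

In (3), $f_S$ is constant along $E_0$. If it had no minimum on $X_0$, then (F2) would give a point of $\partial X_0$ fixed by $W$ and by $S$. So the minimum set is nonempty, and $W$ fixes a point of it.

It suffices to prove (4) on $\bar X$. It is clear if $N$ acts nontrivially on $E_0$. Otherwise $X_0$ is not a point, and we take $o,\eps,C$ in $X_0$ as in (F5). By minimality, $C$ lies within $\eps/2$ of the convex hull of $Bo$ for some finite set $B\subset N$. So for every $w\in N$ there is $g\in B$ with
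\[d(o,wgo)=d(w^{-1}o,go)\ge d(o,wo)+\eps/2.\]
Iterating this proves (4).
\end{proof}

We use Corollary \ref{proj}(2) without further comment. For example, $P_{I,J}$ is small as soon as the $P_{i,J}$, $i\in I$, are.

\subsection{Nerves and the bootstrap}
For a finite family $\mathcal H$ of finitely generated subgroups, let $\N(\mathcal H)$ be the complex of subfamilies that generate small groups. Call $\mathcal H$ \emph{critical} if $\N(\mathcal H)$ consists exactly of the proper subfamilies. The following is Bridson's bootstrap \cite[Proposition C]{Bridson} for almost fixed points.

\begin{lem}\label{nerve}
We have $\tilde H_t(\N(\mathcal H))=0$ for $t\ge\dim X$. If a critical family with $k\geq2$ members has $m\geq1$ pairwise commuting conjugates, then $\dim X\ge m(k-1)$. The same holds with ``has a fixed point'' in place of ``small''.
\end{lem}
\begin{proof}
Choose a finite generating set $S$ for each member. For small $\eps$, the complex $\N(\mathcal H)$ is the nerve of the open convex sets $\{f_S<\eps\}$. It is therefore homotopy equivalent to an open subset of $X$, and (F1) applies. The complex of the $m$ conjugates together is a join of $m$ spheres $S^{k-2}$, which is $S^{m(k-1)-1}$.

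For fixed points, intersect the fixed sets with a large closed ball and take $\eps$-neighbourhoods. For small $\eps$ this does not change the nerve, because nested nonempty bounded closed convex sets have a common point.
\end{proof}

\section{Two lemmas in the top dimension}\label{top}

Suppose $\dim X\le m$, and let $U\subset X$ be open. The \emph{support} of $z\in H_m(X,U)$ is the set of $x\notin U$ such that $z$ has nonzero image in $H_m(X,X\setminus x)$; compare \cite{BKS}. It lies in the carrier of every chain representing $z$.

\emph{A nonzero class has nonempty support.} Indeed, suppose that the support is empty. Then each $x\notin U$ is the centre of an open ball $B_x$ such that $z$ vanishes relative to $U\cup(X\setminus\bar B_x)$. Finitely many $B_x$, together with $U$, cover a representing chain, so $z$ also vanishes relative to $U\cup\bigcup B_x$. These finitely many open sets intersect in $U$. By (F1) and the Mayer--Vietoris sequence, $z=0$.

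\begin{lem}\label{hole}
Let $k\geq3$. Let $S_j,T_j$ be finite sets of isometries of $X$ and $P_j$ small groups, for $1\le j\le k$. Suppose that $x_0$ minimizes $\sum_jf_{S_j}$ and that:
\begin{itemize}
\item for $i\ne j$, the set $S_j\cup T_j$ normalizes $P_i$, and some element of $S_j\cap P_i$ moves $x_0$;
\item no $T_j$ fixes $x_0$, and $\langle T_1,\dots,T_k\rangle$ is small.
\end{itemize}
Then $\dim X\ge k$.
\end{lem}
\begin{proof}
Choose $q$ with $f_{T_j}(q)<f_{T_j}(x_0)$ for all $j$. Choose $\kappa>0$ so small that $h_j=f_{T_j}+\kappa f_{S_j}$ also satisfies $h_j(q)<h_j(x_0)$. Consider the open convex sets
\[
U_j'=\{h_j<h_j(x_0)\},\qquad U_j=U_j'\cap\{f_{S_j}<f_{S_j}(x_0)\}.
\]
By the choice of $x_0$, the $U_j$ have no common point. Corollary \ref{proj}(1), applied to $P_i$, gives a point $p_i\in\bigcap_{j\neq i}U_j$. By convexity this intersection contains the segment $(x_0,p_i]$.

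So the $U_j$ have nerve $\partial\Delta^{k-1}$, and so do their intersections with any open ball about $x_0$. Put $U=\bigcup U_j$. Then $H_{k-1}(X,U)\cong\Z$, and a generator $z$ can be represented inside any such ball.

Suppose that $\dim X\le k-1$. The support of $z$ is then exactly $\{x_0\}$. On the other hand, $U'=\bigcup U_j'$ is star-shaped about $q$, so $z$ vanishes in $H_{k-1}(X,U')$. Since $x_0\notin U'$, this is a contradiction.
\end{proof}

\begin{lem}\label{cusp}
Let $N$ act on $X$ and be generated by small subgroups. Suppose that $\Lambda\lhd N$ is finitely generated and small but has no fixed point. Then $N$ acts, with the same small subgroups, on a space of dimension at most $\dim X-2$.
\end{lem}
\begin{proof}
By (F2), $N$ fixes some $\xi\in\partial X$. It acts trivially on the first factor of $\R\times X_\xi$, so by \eqref{lift} it has the same small subgroups on $X_\xi$ as on $X$. If $\Lambda$ has no fixed point in $X_\xi$, we repeat the step and are done.

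Otherwise let $Z\subset X_\xi$ be the fixed set of $\Lambda$. Nearest-point projection shows that $N$ has the same small subgroups on $Z$. It remains to exclude the case where $W=\R\times Z$ has dimension $m=\dim X$.

In that case, let a singular chain $\sigma$ represent a nonzero class in $H_m(W,W\setminus w)$. Choose $\eta>0$ such that $\partial\sigma$ stays more than $2\eta$ away from $w$. Put $V=W\setminus\bar B(w,\eta)$ and $\eps=\eta/10$. Subdivide $\sigma$ into simplices of diameter less than $\eps$.

Lift the vertices to $X$ by \eqref{lift}, with $S$ a finite generating set of $\Lambda$. Span the lifts by iterated geodesic cones, obtaining a chain $\tau$. By convexity, each $s\in S$ moves the points of $\tau$ by less than $\eps$.

Let $q:X\to W$ be $p_u$ followed by the projection to $W$. This map is $1$-Lipschitz and $\Lambda$-invariant, and $q\tau$ is simplexwise within $4\eps$ of $\sigma$. A geodesic homotopy shows that $[q\tau]=[\sigma]\ne0$ in $H_m(W,V)$. Hence $[\tau]\neq0$ in $H_m(X,U)$, where $U=q^{-1}(V)$.

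The set $U$ is $\Lambda$-invariant and contains the $\eps$-neighbourhood of $\partial\tau$. Another geodesic homotopy therefore gives $s_*[\tau]=[\tau]$ for $s\in S$. So the support of $[\tau]$ is nonempty, bounded and $\Lambda$-invariant. Thus $\Lambda$ has a fixed point, a contradiction.
\end{proof}

\section{Approximate forms of Properties (I) and (II)}\label{props}

In this section $G$ has multiplicity at least $\ell\ge6$, and $\Aut(G)$ acts on a space $X$ with $\dim X<\ell$. Our goal is the following.

\begin{prop}\label{step1}
If $G$ satisfies \textup{(H)}, then all $\Aut(A_j)$ and all $P_{i,j}$ are small.
\end{prop}

We begin with twists by three factors. Let $J=\{1,2,3\}$ be three indices, relabelled for convenience, with $2$ and $3$ in the same class. Let $c$ be any class and $I=c\setminus J$. Let $\bar X$ be the reduced space of
\[N=\langle P_{I,J},\ \Gamma_J,\ \Perm(I),\ \Fact\rangle.\]

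\begin{lem}\label{tree}
Assume that all $\Aut(A_j)$ are small, and let $i\in I$.
\begin{enumerate}
\item If $J$ lies in one class, then $P_{I,J}$ acts on $\bar X$ by translations.
\item If $P_{i,1},P_{i,2},P_{i,3}$ are small, then so is $P_{i,\{1,2\}}$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $K=P_{i,J}$ and $T=X_K$. The group $K$ has $|I|$ commuting conjugates, and $2|I|\ge2\ell-6\ge\ell$. By Lemma \ref{factor}(3), $\dim T\le1$. If $T$ is a point, both claims follow from Lemma \ref{factor}(1). So assume that $T$ is a nontrivial $\R$-tree. The group $K$ fixes no end of $T$, so every isometry commuting with $K$ is elliptic.

We claim that $\alpha_i(a)$ is elliptic on $T$ for all $a\in A_j$ and $j\in J$. In case (2) this holds by hypothesis. In case (1), suppose that $\alpha_i(a)$ is hyperbolic, with $a\in A_1$. The elements $\alpha_i(a),\alpha_2(a),\alpha_3(a),\iota(a)^{-1}$ commute, and their product centralizes $K$. That product and $\iota(a)$ are elliptic, so one of $\alpha_2(a),\alpha_3(a)$ is hyperbolic. They are conjugate, so both are, and they have the same axis as $\alpha_i(a)$. Now $\alpha_2(a)$ commutes with $P_{i,\{1,3\}}$, and $\alpha_3(a)$ commutes with $P_{i,\{1,2\}}$. So $K$ fixes the ends of this axis, a contradiction.

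As $A_j$ is finitely generated, $F_j=\Fix_T(P_{i,j})$ is nonempty. Suppose that $F_1\cap F_2=\emptyset$. Then some $a_1\in\s_1$ and $a_2\in\s_2$ have disjoint fixed sets under $\alpha_i$. For $h=a_1a_2$, the element $g=\alpha_i(h)$ is hyperbolic, and its axis contains an interior point $p$ of the bridge from $F_1$ to $F_2$.

The automorphism $\phi=\alpha_3(h)$ commutes with $P_{i,\{1,2\}}$, so it fixes the bridge. Also $\phi^kF_3=g^{-k}F_3$. Therefore $d(g^kp,F_3)=d(p,F_3)$ for all $k\in\Z$, which forces $p\in F_3$. Thus $d(F_1,F_3)<d(F_1,F_2)$. This is impossible, since the transposition $(2\,3)$ exchanges the two distances.

So $F_1\cap F_2\neq\emptyset$, and with Lemma \ref{factor}(1) this gives (2). In case (1), the $F_j$ meet pairwise by symmetry. Then $K$ fixes a point of $T$, contrary to Lemma \ref{factor}(2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{step1} when there is no free part]
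For a class $c$, pass to the reduced space of $\Aut(A_j)\wr S_{|c|}$, where $j\in c$. Since $|c|>\dim X$, Lemma \ref{factor} shows that $\Aut(A_j)$ acts on it by translations. These are trivial by (H), so $\Aut(A_j)$ is small.

By Lemma \ref{tree}(1), it now suffices to prove that $|\alpha_i(a)|=0$ for $a\in A_j$. We use the following consequence of (H) twice. In an orthogonal representation of $\Aut(A_j)$, every fixed vector $u$ is orthogonal to the image of every equivariant homomorphism $v$ from $A_j$. Indeed, $\langle u,v(\cdot)\rangle$ is an invariant homomorphism to $\R$.

\emph{Step 1: $|\alpha_i(a)\alpha_{i'}(a)^{-1}|=0$ for $i,i'\neq j$ in a class $c$.}
Choose a triple $J\ni j$ in the class of $j$ that avoids $i$ and $i'$, and use Lemma \ref{tree}(1). For $t\in J$, let $W_t$ be the span of the translation vectors of the elements $\alpha_k(b)\alpha_{k'}(b)^{-1}$, where $b\in A_t$ and $k,k'\in I$. The three spaces $W_t$ have equal dimension. They are pairwise orthogonal, because $\Aut(A_t)$ fixes the other two pointwise. If they are nonzero, each contains the standard representation of $\Perm(I)$. Then $\dim X\ge3(|I|-1)\ge3\ell-12\ge\ell$, a contradiction.

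\emph{Step 2: $|\alpha_i(a)|=0$.}
Pass to the reduced space of $\Aut(G)$, and take $K=\FR$. Suppose first that $\gamma=\alpha_i(a)$ has positive translation length on $X_K$. By \cite{KM}, the points $\gamma^kx$ track a ray sublinearly. Let $\xi\in\partial X_K$ be its endpoint. By Step 1, $\xi$ is the same for all $i\in c\setminus j$, so it is fixed by the centralizer of each of these $\alpha_i(a)$.

Given a generator $\alpha_k(b)$ with $b\in A_l$, choose $i\in c\setminus\{j,k,l\}$. If $k\ne j$, then $\alpha_k(b)$ commutes with $\alpha_i(a)$, so it fixes $\xi$. If $k=j$, then $\alpha_{\{i,j\}}(b)$ commutes with $\alpha_i(a)$, and $\alpha_i(b)$ fixes $\xi$ by the previous case. So $K$ fixes $\xi$, contrary to Lemma \ref{factor}(2).

Hence, if $|\gamma|>0$, then $\gamma$ is a nonzero translation of the factor complementary to $X_K$. For $t$ in the class of $j$, consider the span of the translation vectors of $P_{c\setminus t,\,t}$ on this factor. These spaces are nonzero and, as before, pairwise orthogonal. Thus $\dim X\ge\ell$, a contradiction.
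\end{proof}

We finish this section with a consequence for pairs of factors.

\begin{lem}\label{pair}
Suppose that all $\Aut(A_j)$ and all $P_{i,j}$ are small. Then $P_{i,J}$ is small whenever $|J|\le2$, and $\FR(\{1,2\})$ is small whenever $1,2$ lie in the same class.
\end{lem}
\begin{proof}
The first claim is Lemma \ref{tree}(2). For the second, let $c$ be the class in question, and identify $G_c$ with $\inn_c(G_c)$. The relation $\iota(a)=\inn_c(a)\alpha_{c\setminus j}(a)$ shows that each $A_j\le G_c$ is small. It also shows that $\FR(\{1,2\})$ lies in the group generated by $H=G_{\{1,2\}}$, by $P_{c\setminus\{1,2\},\{1,2\}}$ and by $\Aut(A_1)\times\Aut(A_2)$. The first two of these commute, and the third normalizes them. So it suffices to show that $H$ is small.

Pass to the reduced space of $\langle\Gamma_c,\Aut(A_j):j\in c\rangle$. Let $R_j$ be the normal closure of $A_j$ in $G_c$. Consider the factors $Y_t$ and the isotypic components of the linear representation of $G_c$ on the Euclidean factor. There are fewer than $|c|$ such pieces, and $\Perm(c)$ permutes them. Each piece lies in $X_{R_j}$ for a certain set of indices $j$. A proper nonempty subset of $c$ has at least $|c|$ images under $\Perm(c)$, so each of these sets is empty or equal to $c$.

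Thus $Z=X_{R_j}$ does not depend on $j$. On the complementary factor $G_c$ acts by translations, and hence trivially.

Suppose that $H$ is not small on $Z$. Take $z\in Z$ and $w_k\in H$ as in Corollary \ref{proj}(4). For $u\in H$ and $a\in A_l$ with $l\in c\setminus\{1,2\}$, we have
\[
w_k^{-1}uau^{-1}w_k=\phi_ka\phi_k^{-1},\qquad \phi_k=\alpha_l(u^{-1}w_k).
\]
The group $P_{l,\{1,2\}}$ is small and $\phi_k$ has word length $O(k)$, so $d(z,\phi_kz)=o(k)$. The elements $uau^{-1}$ generate the kernel of the retraction $G_c\to H$, and this kernel contains $R_3$ for any third index $3\in c$. Therefore $d(w_kz,gw_kz)=o(k)$ for each $g\in R_3$.

Let $y_k\in[z,w_kz]$ lie at distance $t_k$ from $z$. Since $R_3$ is countable, we can let $t_k\to\infty$ so slowly that, by convexity, each $g\in R_3$ has bounded displacement on $\{y_k\}$. By (F3), $R_3$ fixes a point of $Z\cup\partial Z$. This contradicts Lemma \ref{factor}(2).
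\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}\label{proofs}

The main result of this section holds whether or not there is a free part.

\begin{prop}\label{step2}
Let $G$ have multiplicity at least $\ell\ge6$, and let $\Aut(G)$ act on $X$ with $\dim X<\ell$. If all $\Aut(A_j)$ and all $P_{i,j}$ are small, then $\langle\FR,\Fact,\Perm\rangle$ is small.
\end{prop}

\begin{proof}[Proof of the equivalences in Theorem \ref{main} when there is no free part]
The implication (3)$\Rightarrow$(2) is clear. Since $\Aut(G)$ is countable, (2)$\Rightarrow$(1) is due to Serre \cite[I.6.1]{Serre}. By Lemma \ref{H}, it remains to deduce (3) from (H). By Propositions \ref{step1} and \ref{step2}, every action of $\Aut(G)$ in dimension less than $\ell$ is small. As $\Aut(G)$ is finitely generated, (F6) shows that every such action has a fixed point.
\end{proof}

\subsection{From twists to the whole group}
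The generating family below imitates the simple roots and the lowest root of a root system, in the spirit of \cite{Farb}.

\begin{lem}\label{chain}
Let $p\ge2$. Suppose that $L$ meets each class in no element or in at least $p$ elements, except for at most one class, which it meets in a single index $e$. Let $\Gamma_L$ act on $Z$ with $\dim Z<p$. If all $P_{i,J}\le\Gamma_L$ and all $\FR(L\cap c)$ are small, then $\Gamma_L$ is small.
\end{lem}
\begin{proof}
Order each nonempty set $L\cap c$. If it has more than one element, call the set of its adjacent transpositions a \emph{chain}. The group $\Gamma_L$ is generated by the transpositions in the chains and by the \emph{twists} $P_{i,j}$, where $i$ is last in its class, $j$ is first in its class, and $i\ne j$. By Lemma \ref{nerve}, it suffices to show that any $p$ members of this family generate a small group.

Suppose that they omit a transposition from every chain. The omitted transpositions cut each class into an initial and a final segment. Let $J$ be the union of the initial segments and $I$ the union of the final ones. The group generated is then contained in
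\[(P_{I,J\cup e}\rtimes P_{e,J})\rtimes(\Perm(I)\times\Perm(J)),\]
where $e$ is omitted if it is absent. This group is small.

Otherwise they contain a whole chain, and hence at most one twist. That twist lies in some $\FR(L\cap c)$, or in some $P_{L\cap c,L\cap c'}$ with $c\ne c'$. Both groups are small and are normalized by $\Perm(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $\ell=d+3$, and use the fixed-point version of Lemma \ref{nerve}. Suppose that some $P_{i,J}$ has no fixed point, and choose one with $k=|J|$ minimal. Property (I) gives $k\ge2$. Let $c$ be the class of $i$, and let $m=|c\setminus J|\geq1$. The critical family $\{P_{i,j}\}_{j\in J}$ has $m$ commuting conjugates, and $m+k\ge\ell$. Hence $d\ge m(k-1)\ge m+k-2\ge d+1$, which is absurd.

So every $P_{I,J}$ has a fixed point. In the generating family of Lemma \ref{chain}, any $d+1\le\ell-2$ members omit a transposition from every chain. They therefore have a common fixed point, and so $\FR\rtimes\Perm$ has one. By Property (II), $\Fact$ has a fixed point too. Since $\FR$ is normal and $\Perm$ is finite, $\Aut(G)$ has bounded orbits.
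\end{proof}

The next lemma treats a single class.

\begin{lem}\label{class}
Let $L$ lie in one class, with $|L|\ge4$, and let $\Gamma_L$ act on $Z$ with $\dim Z<|L|$. If all $P_{i,J}\le\Gamma_L$ and all $\FR(\{i,j\})\le\Gamma_L$ are small, then $\FR(L)$ is small.
\end{lem}
\begin{proof}
Suppose not, and replace $Z$ by its reduced space. Label $L=\{1,\dots,k\}$ and put
\[
S_j=\bigcup_{i\ne j}\alpha_i(\s_j),\quad P_i=P_{i,L\setminus i},\quad T_1=\alpha_2(\s_1),\quad T_2=\alpha_1(\s_2),\quad T_j=\alpha_{\{1,2\}}(\s_j)\ \ (j\ge3).
\]
By Corollary \ref{proj}(3), $\sum f_{S_j}$ has a minimizer $x_0$ fixed by $\Perm(L)$. No $P_{i,j}$ fixes $x_0$, since otherwise all of them would. The $T_j$ generate a small group, because $\FR(\{1,2\})$ commutes with $\alpha_{\{1,2\}}(G_{L\setminus\{1,2\}})$. For $i\ne j$, the sets $S_j$ and $T_j$ normalize $P_i$. By Lemma \ref{hole}, some $T_j$ with $j\geq3$ must fix $x_0$.

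By symmetry, $x_0$ lies in the fixed set $F$ of all elements $\gamma=\alpha_{\{i,i'\}}(a)$, where $a\in A_j$ and $i,i',j$ are distinct. For $x\in F$ and $b\in A_l$, we have $\alpha_t(b)x=\alpha_{t'}(b)^{-1}x$ whenever $t\ne t'$. At least three indices $t\neq l$ are available, so $\alpha_I(b)x$ is the same point for all $I\not\ni l$ with $|I|\in\{1,3\}$.

Each $\gamma$ commutes with one of these $\alpha_I(b)$:
\begin{itemize}
\item if $l=i$, take $I=\{i'\}$, and symmetrically if $l=i'$;
\item if $l=j$, take for $I$ a single index outside $\{i,i',j\}$;
\item otherwise take $I=\{i,i',j\}$.
\end{itemize}
Hence $F$ is $\FR(L)$-invariant, and the action of $P_{i,j}$ on $F$ does not depend on $i$. Since $P_{i,j}$ and $P_{t,l}$ commute when the four indices are distinct, $\FR(L)$ acts on $F$ through a product of commuting small groups. So it is small, a contradiction.
\end{proof}

\subsection{Twists by many factors}
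The bootstrap fails for $P_{i,J}$ when $J$ contains every other index in the class of $i$, because there are then no commuting conjugates. The next lemma replaces it.

\begin{lem}\label{hexagon}
Let $i\notin J$ and $|J|=k\ge4$, and suppose that $J$ contains three indices $1,2,3$ of one class. Let $\langle P_{i,J},\Gamma_J,\Aut(A_j):j\in J\rangle$ act on $Z$ with $\dim Z\le k$. Put $C_j=P_{(J\cup i)\setminus j,\,j}$ for $j\in J$. Suppose that each $\Aut(A_j)$ is small and that any $k-1$ of the $C_j$ generate a small group. Then $P_{i,J}$ is small.
\end{lem}
\begin{proof}
Put $M=J\setminus\{1,2,3\}$. For each ordering $(p,q,r)$ of $1,2,3$, choose one subgroup of each $C_j$ as follows:
\[
\alpha_i(A_p),\qquad \alpha_{\{i,p\}}(A_q),\qquad \alpha_{\{i,p,q\}}(A_r),\qquad \langle\alpha_{\{i,p,q\}}(A_j),\alpha_r(A_j)\rangle\quad(j\in M).
\]
Call this family $v(p,q,r)$, and give the subgroup chosen in $C_j$ the colour $j$. Let $\N$ be the complex of small subfamilies of the union of these six families.

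\emph{Step 1: there is a small subfamily that contains every colour and is invariant under $S_3=\Perm(\{1,2,3\})$.}
The subfamilies that miss a colour form a subcomplex $\N_0\simeq S^{k-2}$ of $\N$. Each other simplex is a join of simplices $\sigma_j$, one of each colour. The products $\prod_j\sigma_j$ are the cells of a finite complex $\mathcal K$, whose cellular chain complex is that of $(\N,\N_0)$ shifted by $k-1$. By Lemma \ref{nerve}, for $t\ge1$,
\[H_t(\mathcal K)=H_{t+k-1}(\N,\N_0)=0.\]
So the components of $\mathcal K$ are acyclic.

In $v(p,q,r)\cup v(q,p,r)$, the members of colours $p,q$ are supported on $\{i,p,q\}$ and commute with the other members. In $v(p,q,r)\cup v(p,r,q)$, the member of colour $p$ is supported on $\{i,p\}$ and commutes with the others. In each case both parts miss a colour, so the union is small.

The six vertices $v(p,q,r)$ thus lie in one component of $\mathcal K$, and this component is $S_3$-invariant. By the Lefschetz theorem, the fixed set of a $3$-cycle in it has Euler characteristic $1$. A transposition acts on that set, and it has a fixed point since the Euler characteristic is odd. The open cell containing this point gives the required subfamily.

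\emph{Step 2.} Let $\Lambda$ be generated by this subfamily and by $\Aut(A_1)$, $\Aut(A_2)$, $\Aut(A_3)$. The last three groups normalize every member, so $\Lambda$ is small. It contains all three members of each colour $j\in M$, and therefore it contains $\alpha_i(G_M)$.

Put $F=G_{\{1,2,3\}}$, and let $D=\alpha_i(F)\rtimes\Aut(F)$ act on the set $F$ by $\alpha_i(w)\phi:u\mapsto w\phi(u)$. Conjugation by $D$ permutes the groups $\alpha_i(uG_Mu^{-1})$ according to this action. We claim that $\Lambda\cap D$ is transitive on $F$. By invariance, one of the following holds for all orderings $(p,q,r)$.
\begin{itemize}
\item $\alpha_i(A_p)\le\Lambda$. Then $\Lambda$ contains all left translations.
\item $\alpha_{\{i,p,q\}}(A_r)\le\Lambda$. For $a\in A_r$, the element $\alpha_{\{i,p,q\}}(a)\iota(a)^{-1}$ acts by $u\mapsto ua$. So we obtain all right translations.
\item $\alpha_{\{i,p\}}(A_q)\le\Lambda$. For $a\in A_q$, the element $\theta_a=\alpha_{\{i,p\}}(a)\alpha_{\{i,r\}}(a)\iota(a)^{-1}$ acts by $u\mapsto aua$. For $b\in A_p$ and $\beta=\alpha_{\{i,q\}}(b)$, the commutator $\beta\theta_a\beta^{-1}\theta_a^{-1}$ acts by $u\mapsto u\,a^{-1}b^{-1}ab$. Conjugation by $\theta_a$ turns right translation by $h$ into right translation by $a^{-1}ha$. So we obtain the right translations by the whole kernel of $F\to A_1\times A_2\times A_3$. On the quotient, $\beta$ acts as left translation by $b$.
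\end{itemize}
In each case the claim follows.

Thus $\Lambda$ contains $\alpha_i(R)$, where $R$ is the normal closure of $G_M$ in $G_J$. So $\alpha_i(R)$ is small. It is normalized by the small group $\alpha_i(F)\le\langle C_1,C_2,C_3\rangle$, and these two groups generate $P_{i,J}$.
\end{proof}

\begin{lem}\label{twists}
Under the hypotheses of Proposition \ref{step2}, every $P_{i,J}$ is small.
\end{lem}
\begin{proof}
Let $K=P_{i,J}$ be a counterexample with $k=|J|$ minimal. By Lemma \ref{pair}, $k\ge3$. Let $c$ be the class of $i$, and let $m=|c\setminus J|$, so that $m+k\ge\ell$. Lemma \ref{nerve} gives $\ell>m(k-1)$.

If $m\ge2$, then $(m-2)(k-3)\geq0$ gives $m(k-1)\ge2(m+k-3)\ge2\ell-6\ge\ell$. Hence $m=1$. It follows that $J\supset c\setminus i$ and $\ell-1\le k\le\ell$. In particular $|J\setminus c|\le1$.

Pass to the reduced space of $\langle K,\Gamma_J,\Aut(A_j):j\in J\rangle$, and put $Z=X_K$. As $K$ is generated by small groups, it acts trivially on the complementary factor. So $K$ is not small on $Z$, it fixes no point of $\partial Z$, and $\dim Z\le\ell-1\le k$.

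For $j_0\in J$ and $L=J\setminus j_0$, we have
\[\langle C_j:j\in L\rangle=P_{\{i,j_0\},L}\rtimes\FR(L),\]
and $P_{\{i,j_0\},L}$ is small by the minimality of $k$. By Lemma \ref{hexagon}, we can therefore choose $j_0$ so that $\FR(L)$ is not small on $Z$.

The group $\Gamma_L$ normalizes the small groups $P_{i,L}$ and $P_{i,j_0}$, which generate $K$. Suppose that both have nonempty fixed sets $F_1,F_2\subset Z$. For large $R$, the set $\{z:d(z,F_1)+d(z,F_2)\le R\}$ is nonempty and $\Gamma_L$-invariant. Every element of $K$ has bounded displacement on it, so it is bounded by (F3). Then $\Gamma_L$ has a fixed point, which is false.

So one of the two groups, say $\Lambda$, has no fixed point in $Z$. Apply Lemma \ref{cusp} to $\Lambda\rtimes\Gamma_L$. We obtain an action of $\Gamma_L$ on a space of dimension less than $\ell-2$, with the same small subgroups as on $Z$.

Now $|L\cap c|\ge\ell-2\ge4$ and $|L\setminus c|\le1$. All $P_{i',J'}\le\Gamma_L$ are small, by the minimality of $k$. Lemmas \ref{pair} and \ref{class} show that $\FR(L\cap c)$ is small. Lemma \ref{chain}, with $p=\ell-2$, then shows that $\FR(L)$ is small. This is a contradiction.
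\end{proof}

\begin{proof}[Proof of Proposition \ref{step2}]
By Lemmas \ref{twists}, \ref{pair} and \ref{class}, $\FR(c)$ is small for every class $c$. By Lemma \ref{chain} with $p=\ell$, so is $\FR$. The group $\Fact\rtimes\Perm$ is small and normalizes $\FR$.
\end{proof}

\section{Sharpness and applications}\label{appl}

The results of this section use Theorem \ref{main} in full, including the case treated in Appendix \ref{free}.

\begin{prop}
Let $G$ have multiplicity at least $\ell\ge6$ and satisfy \textup{(H)}. Suppose that some factor $A$ occurs exactly $\ell$ times and that $\Out(A)$ does not have property FA. Then $\Fixdim(\Aut(G))=\ell-1$.
\end{prop}
\begin{proof}
The lower bound is the implication from (H) to (3). Let $\Out(A)$ act on a tree $T$ without a fixed point. Then the quotient $\Out(A)\wr S_\ell$ of $\Aut(G)$ acts on $T^\ell$ without a fixed point, and $T^\ell$ has dimension $\ell$ in either sense.
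\end{proof}

The group $\mathrm{GL}_2(\Z)$ is finitely generated, has finite abelianization, contains $-1$, and does not have property FA. So the proposition applies to the free product of $\ell$ copies of $\Z^2$. This proves the last assertion of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
Condition (H) is clear for finite and free abelian factors. For a closed orientable surface group, the automorphism group is finitely generated with finite abelianization \cite[Section 7]{CZZ}. It acts on $H^1$ through a group containing $-1$, so there is no nonzero invariant class. Thus (H) holds for all the free products listed, including $F_n$ and $W_n$. The bound passes to the quotient $\Out(F_n)$.
\end{proof}

\appendix
\section{Free products with a free part}\label{free}

Suppose now that $G$ satisfies (H) and has a free part $F_r$, so that $r\ge\ell\ge6$. Let $\Aut(G)$ act on $X$ with $\dim X<\ell$. As in Section \ref{proofs}, Theorem \ref{main} follows once we show that $\Aut(G)$ is small.

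Call $i$ \emph{free} if $A_i=\langle x_i\rangle\cong\Z$. For $w$ not involving $x_i$, define the transvections $\rho_i(w):x_i\mapsto x_iw$ and $\lambda_i(w):x_i\mapsto w^{-1}x_i$. They commute, and they are conjugate under the inversion of $x_i$. Put $Q_{i,J}=\rho_i(G_J)\times\lambda_i(G_J)$ if $i$ is free, and $Q_{i,J}=P_{i,J}$ otherwise. Put $Q_{I,J}=\prod_{i\in I}Q_{i,J}$.

The first lemma is a variant of Gersten's argument with commuting transvections \cite{Gersten}.

\begin{lem}\label{zero}
For $a\in A_j$, the elements $\rho_i(a)$, $\alpha_i(a)$ and $\iota(a)$ have translation length zero.
\end{lem}
\begin{proof}
Take free indices $1,2,3$ different from $j$. By Lemma \ref{factor}, applied with $K=K'$, the abelian group $\langle\rho_1(a),\rho_2(a),\rho_3(a)\rangle$ acts on its reduced space by translations. Let $v_1,v_2,v_3$ be the translation vectors. The change of basis $x_t\mapsto x_tx_1^{-1}$ shows that $\rho_1(a)$ is conjugate to $\rho_1(a)\rho_2(a)$ and to $\rho_1(a)\rho_2(a)\rho_3(a)$.

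So the vectors $v_s$, $v_s+v_t$ ($s\ne t$) and $v_1+v_2+v_3$ all have the same length $L$. This gives $\langle v_s,v_t\rangle=-L^2/2$, and then $L^2=|v_1+v_2+v_3|^2=0$.

Next take a free index $k\notin\{i,j\}$, and let $\beta$ be $\alpha_i$ or the map sending an element of $G$ to its inner automorphism. Then $\beta(a)$ commutes with $\rho_k(a)$, and
\[\beta(a)\rho_k(a)=\beta(x_k)^{-1}\rho_k(a)\beta(x_k).\]
Translation length is subadditive on commuting elements, so $|\beta(a)|=0$. Finally, $\iota(a)$ is a product of commuting elements of this form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step1} when there is a free part]
As before, $\Aut(A_j)$ acts by translations on the reduced space of the wreath product. By Lemma \ref{zero}, this action factors through $\Out(A_j)$, so it is trivial by (H). Lemmas \ref{tree}(1) and \ref{zero} now show that every $P_{i,j}$ is small.
\end{proof}

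\begin{lem}\label{Q}
Every $Q_{i,J}$ is small.
\end{lem}
\begin{proof}
By Lemma \ref{twists}, we may assume that $i$ is free. If $\rho_i(G_J)$ is not small, choose a minimal set $S\subset\bigcup_{j\in J}\s_j$ such that $\langle\rho_i(S)\rangle$ is not small. Here we take $\s_j=\{x_j\}$ for free $j$. By Lemma \ref{zero}, $|S|\ge2$.

Suppose that $S$ contains $t\le r-1$ of the free generators. The sets $\rho_k(S)$ and $\lambda_k(S)$, for the other free indices $k$, are $2(r-t)$ commuting conjugates of $\rho_i(S)$. Lemma \ref{nerve} gives
\[\dim X\ge2(r-t)\max\{1,t-1\}\ge2(r-2)\ge\ell,\]
a contradiction.
\end{proof}

\begin{lem}\label{autfr}
$\Aut(F_r)$ is small.
\end{lem}
\begin{proof}
Suppose not, and pass to its reduced space. Label the free indices $1,\dots,r$, and let $W$ be the group of signed permutations of the basis. Put
\[
S_j=\{\rho_i(x_j)^{\pm1},\lambda_i(x_j)^{\pm1}:i\ne j\},\qquad P_i=Q_{i,\{1,\dots,r\}\setminus i}.
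\]
Define two involutions supported on $\{1,2\}$ by
\[
t_1:(x_1,x_2)\mapsto(x_1^{-1},x_2x_1^{-1}),\qquad t_2:(x_1,x_2)\mapsto(x_1x_2^{-1},x_2^{-1}).
\]
Put $T_1=\{t_1\}$, $T_2=\{t_2\}$, and $T_j=\{\lambda_1(x_j)\}$ for $j\ge3$. Then $S_j\cup T_j$ normalizes $P_i$ for $i\ne j$.

By Corollary \ref{proj}(3), $\sum f_{S_j}$ has a minimizer $x_0$ fixed by $W$. Any one element of any $S_j$ or $T_j$ generates $\Aut(F_r)$ together with $W$, so it moves $x_0$.

Write $x_1=e_1\bar e_3$ and $x_2=e_2\bar e_3$, where $e_1,e_2,e_3$ are the edges of a theta graph. Then $\langle t_1,t_2\rangle\cong S_3$ permutes the edges. For $w\in\langle x_3,\dots,x_r\rangle$, it permutes the corresponding elements $\lambda_1(w)$, $\lambda_2(w)$ and $\rho_1(w)\rho_2(w)$. These elements generate a subgroup of the small group $Q_{\{1,2\},\{3,\dots,r\}}$. Hence $\langle T_1,\dots,T_r\rangle$ is small. Lemma \ref{hole} now gives $\dim X\ge r\geq\ell$, a contradiction.
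\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when there is a free part]
Run the proof of Lemma \ref{chain} on the whole index set, with $p=\ell$ and with $Q$ in place of $P$. There is no exceptional index $e$. The groups $Q_{I,J}$ are small by Lemma \ref{Q}. A twist within a single class $c$ lies in $\FR(c)$, or in $\Aut(F_r)$ if $c$ is the free class. These groups are small by Proposition \ref{step2} and Lemma \ref{autfr}.

Hence the $Q_{i,j}$ generate a small group. It is normalized by the small group $\Fact\rtimes\Perm$, and together they generate $\Aut(G)$. So $\Aut(G)$ is small, and (F6) completes the proof.
\end{proof}

\end{document}
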